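# Identifiability of the full law in missing data graphs with dropout and with recorded values as causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nabi et al. (2020) characterized the missing data graphs that identify the full law, the joint distribution of the study variables and their response indicators. Their theorem assumes that every response pattern can occur, that recorded values have no effects, and that indicators do not affect study variables. It therefore excludes permanent dropout, Robins's permutation model, and treatment decisions based on an incomplete record. We remove all three restrictions. For every graph without hidden variables, the full law is identifiable if and only if the graph has no *open colluding path*, a condition that can be checked in polynomial time. The same equivalence holds with arbitrary hidden variables when all patterns can occur, and more generally under a nesting condition that covers the usual longitudinal design with dropout. An example shows that the nesting condition cannot simply be omitted. The proof solves linear equations for the nonresponse odds one pattern at a time and gives the full law in closed form. Explicit counterexamples establish the converse.

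**Keywords:** colluder, dropout, missing not at random, monotone missingness, nonparametric identification, permutation model

## 1 Introduction

Missing data graphs (Mohan et al., 2013) express assumptions about nonresponse by placing the study variables and their response indicators in one directed acyclic graph (DAG). The *target law* is the joint distribution of the study variables. The *full law* also includes the indicators. It determines the target law, the missingness mechanism, and the distribution from which missing values should be imputed. Nabi et al. (2020) proved that the full law is identifiable exactly when no variable is joined to its own indicator by a path whose intermediate vertices are all colliders.

That theorem, however, rests on three restrictions that longitudinal data often violate. First, all response patterns must have positive probability, whereas a subject who withdraws misses every later visit. Second, recorded values, also called proxies, must have no children, whereas a subject may decide whether to return after seeing a test result. Third, indicators must not affect study variables, whereas a clinician treats according to what was measured. The proof shows that the graph implies the no self-censoring property of Shpitser (2016) and Sadinle and Reiter (2017), and then uses an odds ratio parameterization. The property generally fails when records have children, and the parameterization is undefined under dropout.

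Work beyond these restrictions falls into two groups. The first concerns dropout. Tikka and Karvanen (2025) added monotone relations between indicators to the graph and showed that the criterion of Nabi et al. then fails in both directions. They gave separate sufficient conditions for identification and for its failure, but no equivalence.

The second group lets records or indicators act as causes. Robins (1997) identified the permutation model, in which each response depends on earlier records and later true values. Nabi et al. (2025) reviewed the general class in which records may affect responses and noted that the completeness theorem covers only the subclass with childless records. Saki and Faghihi (2026) studied the different question of whether the permutation model is the only just-identified member of that class. De Aguas et al. (2025) gave conditions for recovering causal effects when indicators affect later study variables. The algorithms of Bhattacharya et al. (2019) and Guo and Nabi (2026) give sufficient conditions for identifying the target law. To our knowledge, no complete criterion for the full law has been given with monotone relations or with records as causes.

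This paper gives one criterion for both settings and their combination. The starting point is the method that Zuo, Ding and Yang (2024) used for the instrumental variable model, with antecedents in Ma et al. (2003). They treat the nonresponse odds as unknowns in linear equations whose coefficients are complete-case probabilities, and close their classification with pairs of laws that generate the same data. We apply these equations recursively, with coefficients built from the patterns already recovered. Recursion over patterns also appears in Robins (1997) and Chen (2022). The new step is to show that, in lexicographic order, the absence of an open colluding path reduces every equation to one with a single unknown. No rank condition is needed, and the variables may be discrete or continuous.

Section 2 defines the model, and Section 3 gives examples. Sections 4 and 5 state the results without and with hidden variables. Section 6 works through the identifying formula, and Section 7 discusses what remains open. The appendices contain the proofs and counterexamples.

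## 2 Review of missing data graphs

The *study variables* consist of fully observed variables and incomplete variables $X_k$. The indicator $R_k$ equals 1 if $X_k$ is observed and 0 otherwise, for $k=1,\dots,K$. The *record* $X_k^*$ equals $X_k$ if $R_k=1$ and a special symbol otherwise. An indicator may have no variable of its own, as when it only marks continued enrollment. We call the study variables and indicators the *main vertices*.

A *missing data graph* is a DAG on the main vertices, the records, and a set of hidden variables. The parents of $X_k^*$ are $X_k$ and $R_k$. Hidden variables are in the usual canonical form (Evans, 2016): they have no parents, and their children are main vertices. Every other edge is allowed. We write $V\leftrightarrow W$ if $V$ and $W$ have a common hidden parent. A *district* is a connected component of the main vertices under $\leftrightarrow$.

Following Tikka and Karvanen (2025), some edges $R_i\to R_j$ are *marked*, written $R_i\ge R_j$, to mean that $R_i=0$ forces $R_j=0$. We say that $R_i$ *gates* $R_j$ if a directed path of one or more marked edges leads from $R_i$ to $R_j$. Study variables have no gates.

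A *pattern* is the set $T=\{k:R_k=0\}$. Its closure $\operatorname{cl}(T)$ consists of $T$ and all indices gated by a member of $T$, and $T$ is *admissible* if $\operatorname{cl}(T)=T$. Thus $k\in\operatorname{cl}(i)$ means that $X_k$ is missing whenever $R_i=0$.

Let $x$ be the value of all study variables, $x_T$ the coordinates missing in pattern $T$, and $x_{-T}$ the rest. Each study variable has a fixed $\sigma$-finite state space that can be split into two sets of positive measure. Let $P_T(x)$ be the joint density of the study variables and the event that the pattern is $T$.

**Model Assumptions.**

1. *Factorization:* $P_T(x)=\int\prod_V p_V\{v\mid\operatorname{pa}(V)\}\,dP(u)$. The product runs over the main vertices, and the hidden variables $u$ are independent, with arbitrary state spaces.
2. *Monotonicity:* an indicator equals 0 whenever one of its marked parents equals 0.
3. *Positivity:* $P_T(x)>0$ for all $x$ and all admissible $T$.

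The full law is the collection $(P_T)$. The observed law is the collection
$$\bar P_T(x_{-T})=\int P_T(x)\,dx_T. \tag{1}$$
The full law is *identifiable* if any two laws in the model with the same observed law coincide.

The *family* $\operatorname{fam}(V)$ of a main vertex consists of $V$, its parents among the main vertices, and $R_i$ for each record $X_i^*$ that is a parent of $V$. A record thus contributes its indicator to the family, but not its true value.

## 3 Examples of studies with dropout and with records as causes

The following stylized designs all lie outside the theorem of Nabi et al. (2020).

**Example 1 (Withdrawal and intermittent missingness).** Subjects who miss the baseline visit leave the study, so $R_1\ge R_2$ and $R_1\ge R_3$. Others may skip visit 2 and return. Attendance at visit 2 depends on baseline health $X_1$ and on the prognosis reflected in $X_3$. Attendance at visit 3 depends on $X_1$ and the record $X_2^*$.

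**Example 2 (Responses that depend on records).** A survey asks three questions in order. Response $R_1$ depends on $(X_2,X_3)$, response $R_2$ on $(X_1^*,X_3)$, and response $R_3$ on $(X_1,X_2^*)$. Because $R_3$ depends on $X_1$ even when it was not reported, this is not a permutation model for that order.

**Example 3 (Treatment based on a record).** A laboratory value $X_1$ is measured for some patients, with $R_1$ depending on fully observed covariates. A fully observed treatment $A$ is chosen from the record $X_1^*$. The outcome $X_2$ and its indicator $R_2$ both depend on $A$ and the true value $X_1$.

## 4 Missingness without hidden variables

This section treats graphs with no hidden variables and no other restriction. Table 1 lists three structures.

| Structure | Edges, for some $i$ and some $k\in\operatorname{cl}(i)$ |
|---|---|
| Self-censoring | $X_k\to R_i$ |
| Colluder | $X_k\to V\leftarrow R_i$ or $X_k\to V\leftarrow X_i^*$, where $V$ is a main vertex not gated by $R_i$ |
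| Reactive value | $R_i\to X_k$ or $X_i^*\to X_k$ |

*Table 1: The obstructions in graphs without hidden variables.*

**Theorem 1.** *Suppose the Model Assumptions hold and there are no hidden variables. The full law is identifiable if and only if the graph contains none of the structures in Table 1.*

With $k=i$, self-censoring is the obstruction of Mohan et al. (2013), and the colluder $X_i\to R_j\leftarrow R_i$ is that of Bhattacharya et al. (2019). Tikka and Karvanen (2025) treated self-censoring with $k\ne i$ and several configurations in which gating makes a colluder harmless. Theorem 1 shows that the list in Table 1 is exhaustive.

Examples 1–3 are all identifiable. In Example 1, the structure $X_1\to R_2\leftarrow R_1$ is harmless because $R_1$ gates $R_2$. If missing visit 2 also ended follow-up, then $X_3\to R_2$ would become self-censoring.

The reason for the theorem is as follows. Suppose $P_T=H_T\varphi_T$, with $H_T$ known. Then (1) is a linear equation for $\varphi_T$:
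$$\bar P_T(x_{-T})=\int H_T(x)\,\varphi_T(x)\,dx_T. \tag{2}$$
In Zuo et al. (2024), $H_T$ comes from the complete cases and $\varphi_T$ is the nonresponse odds. When the odds involve a missing value, uniqueness requires a rank condition. We instead move every factor that involves $x_T$ into $H_T$. Then $\varphi_T$ comes out of the integral, and
$$P_T(x)=\bar P_T(x_{-T})\,\frac{H_T(x)}{\int H_T(x)\,dx_T}. \tag{3}$$

To make this possible, number the indicators in topological order and write $\tilde T\prec T$ if the first index at which the patterns differ belongs to $T$. Consider a factor that involves a value missing in $T$. In the absence of the three structures, that factor does not depend on the indicator whose nonresponse caused the value to be missing. It is therefore unchanged when that indicator is switched to 1, and it can be computed from patterns that precede $T$. Equation (5) in Appendix A gives $H_T$ explicitly.

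The theorem also yields a list of the most general identifiable mechanisms.

**Corollary 1.** *Suppose there are no hidden variables, every indicator has a variable, and no study variable has an indicator or record as a parent. Fix the edges among study variables, the marked edges, and the order of the indicators. For each $j$, choose a set $A_j\subseteq\{1,\dots,j-1\}$ that contains no gate of $R_j$ and satisfies $\operatorname{cl}(A_j)\cap\{1,\dots,j-1\}=A_j$. Give $R_j$ the following parents:*

- *all fully observed variables;*
- *$R_i$ and $X_i^*$, whenever $i\in A_j$ or $R_i$ gates $R_j$;*
- *$X_k$, for every $k\notin\operatorname{cl}(A_j\cup\{j\})$.*

*The resulting graphs are exactly the edge-maximal graphs with an identifiable full law.*

Without marked edges there are $2^{K(K-1)/2}$ such graphs: each response may use either the record or the true value of each earlier variable. Using all the records gives the permutation model. Using none gives the only one of these graphs covered by Nabi et al. (2020).

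**Summary.** Table 1 decides identifiability for every graph without hidden variables, and (3) recovers the full law whenever it is identifiable.

## 5 Missingness with hidden variables

Hidden variables can spread an obstruction over several vertices.

**Definition.** Let $k\in\operatorname{cl}(i)$. A *colluding path* for $(k,i)$ is a sequence of distinct main vertices $V_1\leftrightarrow\cdots\leftrightarrow V_m$, with $m\ge1$, such that $X_k\in\operatorname{fam}(V_1)$ and $R_i\in\operatorname{fam}(V_m)$. It is *open* if $R_i$ gates none of $V_1,\dots,V_m$.

Open colluding paths can be found in polynomial time. For each $i$, delete the vertices gated by $R_i$ and compute the districts of what remains. Then check whether the families of one district contain both $R_i$ and some $X_k$ with $k\in\operatorname{cl}(i)$.

**Assumption (Nested gates).** *The graph has a topological order such that, whenever $W$ precedes $V$ in the same district, every gate of $W$ is a gate of $V$.*

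Table 2 gives classes in which this assumption is automatic.

| Class | Other restrictions |
|---|---|
| No hidden variables | None |
| No marked edges | None |
| No gated indicator has a hidden parent | None |
| Enrollment indicators $E_1\ge E_2\ge\cdots$, item indicators at visit $t$ with $E_t$ as marked parent, and no other marked edges | Edges follow the order: study variables, $E_1$, items of visit 1, $E_2$, and so on. Hidden variables are arbitrary. |

*Table 2: Classes with nested gates. In the last row, the set of gates grows along the stated order.*

**Theorem 2.** *Suppose the Model Assumptions hold.*

*(a) If the graph has an open colluding path, the full law is not identifiable.*

*(b) If the gates are nested and the graph has no open colluding path, the full law is identifiable and is given recursively by (3) and (5).*

Under the three restrictions described in the introduction, Theorem 2 reduces to the criterion of Nabi et al. (2020). The second row of Table 2 shows that, when all patterns can occur, the criterion is complete for every graph, whatever the effects of records and indicators.

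In Example 3, a hidden common cause of $A$ and $X_2$ creates the open path $X_2\leftrightarrow A$ for $(1,1)$, so identification is lost. In Example 1, a hidden propensity to respond that affects all three indicators creates the open path $R_2\leftrightarrow R_3$ for $(3,3)$. Deleting $X_3\to R_2$ restores identification, because every remaining colluding path is for $(1,1)$ and contains a vertex gated by $R_1$.

When dropout is the only source of missingness, the criterion also decides the target law.

**Corollary 2.** *Suppose $R_1\ge\cdots\ge R_K$ and no study variable has an indicator or record as a parent. Hidden variables are arbitrary. The target law is identifiable if and only if there is no open colluding path. In that case, every law in the model is missing at random.*

**Summary.** An open colluding path always prevents identification, and it is the only obstruction when the gates are nested. Appendix B.3 shows that another obstruction can arise when they are not.

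## 6 Worked illustration

We apply (3) to Example 2, with an unrestricted target law. Index the patterns by $(R_1,R_2,R_3)$, and let $+$ denote summation over an indicator. The complete cases give $P_{111}$, and Table 3 gives the remaining steps.

| Pattern | Coefficient $H_T$ | $\varphi_T$ depends on at most |
|---|---|---|
| 110 | $P_{111}$ | $x_1,x_2$ |
| 101 | $P_{11+}$ | $x_1,x_3$ |
| 100 | $P_{101}$ | $x_1$ |
| 011 | $P_{1++}P_{111}/P_{11+}$ | $x_2,x_3$ |
| 010 | $P_{011}P_{110}/P_{111}$ | none |
| 001 | $P_{01+}P_{101}/P_{10+}$ | $x_3$ |
| 000 | $P_{001}P_{100}/P_{101}$ | none |

*Table 3: The recursion for Example 2. Each row uses only $P_{111}$ and the rows above it.*

Consider the row for 011. The ratio $P_{111}/P_{11+}$ is the probability that $R_3=1$ given $X_1$ and an observed $X_2$, and it does not depend on $R_1$. What remains in $\varphi_T$ is the nonresponse odds of $R_1$ times the probability that $R_2=1$ when the first record is missing. Neither involves $x_1$.

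This row uses $P_{100}$, a pattern with more missing values than 011. The recursion therefore differs from that of a regular pattern graph (Chen, 2022), which borrows only from more complete patterns.

## 7 Discussion

We have characterized identifiability of the full law for all graphs without hidden variables, for all graphs without monotone relations, and for their combination under nested gates. For finite state spaces, the recursion uses only sums, products and ratios of positive quantities. Applying it to the empirical cell frequencies therefore gives a consistent and asymptotically normal estimator.

The results have three limits. First, we do not have a complete criterion when hidden variables are combined with gates that are not nested. Second, outside Corollary 2, the criterion is sufficient for the target law but not in general necessary. Karvanen (2026) gives recent obstructions for that problem. Third, identifiability here means identifiability throughout the model. A graph with an open colluding path may still be identifiable at laws for which (2) satisfies a rank condition, as in Zuo et al. (2024).

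## Appendix A. Proofs

Identities between densities hold almost everywhere. Theorem 2(a) is proved in Appendix B.

### A.1 A factorization lemma

Fix a topological order with nested gates, and number the indicators in that order. For a main vertex $V$ and an admissible $T$, let $F_V^T(x)$ be the conditional density of $V$ given the preceding main vertices, evaluated at $(x,T)$. These densities are positive, and the chain rule gives $P_T=\prod_VF_V^T$.

Let $D_V$ consist of $V$ and the vertices joined to it by bidirected paths that use no vertex later than $V$. Write $\operatorname{fam}(D_V)$ for the union of their families, and set
$$S_V=\{k:X_k\in\operatorname{fam}(D_V)\},\qquad B_V=\{j:R_j\in\operatorname{fam}(D_V)\}.$$
The next lemma is the district factorization of Tian and Pearl (2002), adapted to records.

**Lemma 1.** *Let $T$ and $C$ be admissible.*

*(a) $F_V^T$ is determined by the densities $P_{\tilde T}$ of the patterns $\tilde T$ that agree with $T$ on all indicators preceding $V$.*

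*(b) If $C\cap B_V=T\cap B_V$, then $F_V^C=F_V^T$.*

*(c) $F_V^T$ involves $x_k$ only if $k\in S_V$, or if $k\notin T$ and $R_k$ precedes $V$.*

*Proof.* The density $F_V^T$ is a ratio of two marginal densities. Both are obtained by summing and integrating the $P_{\tilde T}$ listed in (a). This proves (a).

Now integrate out the main vertices later than $V$, in reverse order. Among the remaining vertices, no hidden variable has children both inside and outside $D_V$. Their joint density is therefore $QQ'$, where
$$Q=\int\prod_{W\in D_V}p_W\{w\mid\operatorname{pa}(W)\}\,dP(u)$$
and $Q'$ is the corresponding integral for the other vertices. Since $V$ is last, it is not a parent of any remaining vertex, either directly or through a record. Hence $Q'$ does not involve $V$, and $F_V^T=Q/\int Q\,dv$.

The function $Q$ involves only $\operatorname{fam}(D_V)$ and the records that are parents of $D_V$. For such a record $X_k^*$, we have $k\in B_V$ and $R_k$ precedes $V$. The record equals $x_k$ if $k\notin T$ and is constant if $k\in T$. Parts (b) and (c) follow. ∎

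### A.2 Proof of Theorem 2(b)

The relation $\prec$ totally orders the admissible patterns, with $\emptyset$ first, and $P_\emptyset=\bar P_\emptyset$. Fix an admissible $T\neq\emptyset$, and suppose $P_{\tilde T}$ is identified for every admissible $\tilde T\prec T$.

Call $j\in T$ a *source* if no member of $T$ gates it. By acyclicity, every element of $T$ lies in the closure of a source. Let $i$ be the largest source.

**Step 1: factor out the odds.** Let $M_T(x)$ be the joint density of the main vertices up to and including $R_i$, with the earlier indicators set as in $T$ and with $R_i=1$. It is positive, because $\operatorname{cl}(T\cap\{1,\dots,i-1\})$ is an admissible pattern with these values. Every pattern that contributes to $M_T$ first differs from $T$ at $i$, and so precedes $T$. Thus $M_T$ is identified.

Set $G_V=F_V^T$ for $V$ later than $R_i$. For $V=R_i$, let $G_V=F_V^T/(1-F_V^T)$ be the nonresponse odds. The chain rule gives
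$$P_T=M_T\prod_{V\text{ equal to or later than }R_i}G_V. \tag{4}$$

**Step 2: set aside the factors free of missing values.** Let $L$ be the set of vertices $V$ in (4) such that no member of $T$ gates $V$ and $S_V\cap T\neq\emptyset$.

Take a vertex $V$ in (4) that is not in $L$. If a member of $T$ gates $V$, then $V\ne R_i$ and $V$ has a marked parent in $T$, so $G_V=1$. Otherwise $S_V\cap T=\emptyset$, and $G_V$ is a function of $x_{-T}$ by Lemma 1(c). Hence $P_T=H_T\varphi_T$, where $\varphi_T$ is a positive function of $x_{-T}$ and
$$H_T=M_T\prod_{V\in L}G_V. \tag{5}$$

**Step 3: identify the remaining factors.** Fix $V\in L$ and let $C=\operatorname{cl}(T\cap B_V)$. Then $C$ is admissible, $C\subseteq T$, and $C\cap B_V=T\cap B_V$. By Lemma 1(b), $F_V^T=F_V^C$.

Choose $k\in S_V\cap T$ and a source $j$ of $T$ with $k\in\operatorname{cl}(j)$. We claim that $j\notin B_V$. Since $V\in L$, the indicator $R_j$ does not gate $V$. By nested gates, it gates no vertex of $D_V$. If $j\in B_V$, then a bidirected path in $D_V$ joins a vertex whose family contains $X_k$ to a vertex whose family contains $R_j$. This is an open colluding path for $(k,j)$, contrary to assumption.

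The claim has two consequences. First, $R_j\ne V$. Since $j\le i$ and $V$ is not earlier than $R_i$, it follows that $R_j$ strictly precedes $V$. Second, $j\notin C$, because $j\notin T\cap B_V$ and no member of $T$ gates $j$.

On the indicators preceding $V$, the pattern $C$ is therefore a proper subset of $T$. Any pattern that agrees with $C$ on these indicators first differs from $T$ at an element of $T$, and so precedes $T$. By Lemma 1(a), $F_V^C$ is identified. Hence so are $G_V$ and $H_T$.

**Step 4: solve the equation.** Equation (2) now reads $\bar P_T=\varphi_T\int H_T\,dx_T$. The integral equals $\bar P_T/\varphi_T$, so it is positive and finite almost everywhere. This gives (3) and completes the induction. ∎

### A.3 Proof of Theorem 1

Without hidden variables, the gates are nested and every colluding path is a single vertex $V$ whose family contains $X_k$ and $R_i$. The case $V=R_i$ is self-censoring, and the case $V=X_k$ is a reactive value. Both are always open. In the remaining case, the path is open exactly when it is a colluder in the sense of Table 1. Theorem 2 now gives the result. ∎

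### A.4 Proof of Corollary 1

In a listed graph, the family of a study variable contains no indicator. If $R_i\in\operatorname{fam}(R_j)$ does not gate $R_j$, then $i\in A_j\cup\{j\}$, and no $X_k$ with $k\in\operatorname{cl}(i)$ is a parent of $R_j$. The graph is identifiable by Theorem 1.

Conversely, take an identifiable graph. Let $N_j$ be the set of $i<j$ such that $R_i\in\operatorname{fam}(R_j)$ and $R_i$ does not gate $R_j$. Put $A_j=\operatorname{cl}(N_j)\cap\{1,\dots,j-1\}$. Gating is transitive, so $A_j$ contains no gate of $R_j$ and is a permitted choice. By Theorem 1, $R_j$ has no parent $X_k$ with $k\in\operatorname{cl}(N_j\cup\{j\})=\operatorname{cl}(A_j\cup\{j\})$. The graph is thus contained in a listed graph.

Finally, suppose two listed graphs have $i\in A_j\setminus A_j'$. Only the first contains $R_i\to R_j$, and only the second contains $X_i\to R_j$. No listed graph therefore contains another. ∎

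### A.5 Proof of Corollary 2

Place the study variables first, followed by $R_1,\dots,R_K$. The gates are then nested.

Suppose there is no open colluding path. Theorem 2(b) identifies the full law and hence the target law. For $V=R_j$, no vertex of $D_V$ is gated by $R_j$, so $S_V$ is disjoint from $\operatorname{cl}(j)=\{j,\dots,K\}$. By Lemma 1(c), the probability of dropping out at step $j$ involves only fully observed variables and $X_1,\dots,X_{j-1}$. The data are therefore missing at random.

Now suppose there is an open colluding path for $(k,i)$. Every main vertex that has $R_i$ or $X_i^*$ as a parent is a later indicator, and so is gated by $R_i$. Hence $V_m=R_i$, and every indicator on the path has index at most $i$. Cut the path at its first indicator $R_j$. This gives an open colluding path for $(k,j)$ whose other vertices are study variables.

Apply Case 2 or Case 3 of Appendix B.2 to this path, after the shortening described there. In Case 3, the marginal law of $X_k$ changes. In Case 2, the target density is multiplied by
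$$1+\varepsilon^{m-1}\chi(X_k)\prod_{l<m,\;V_l\ne X_k}\chi(V_l),$$
because $\mathbb E\psi=1$. In both cases the observed law is unchanged, so the target law is not identifiable. ∎

## Appendix B. Counterexamples

The constructions use parities along bidirected paths, a device familiar from Shpitser and Pearl (2006).

### B.1 A reference law

For each study variable, choose a positive probability density $h$ and a function $\chi$ with values $\pm1$ and mean zero under $h$. For an indicator, let $h=1/2$ and $\chi(R)=2R-1$. Call an indicator *forced* if one of its marked parents is 0.

Under the reference law $P^0$, the study variables are independent with densities $h$, and each unforced indicator is an independent fair coin. This law belongs to the model of every graph.

Given an open colluding path for $(k,i)$, we construct another law in the model of the form
$$P_T(x)=P^0_T(x)\{1+\chi(x_k)\,g_T(x)\}, \tag{6}$$
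where $g_T$ does not involve $x_k$, $g_T=0$ if $i\notin T$, and $g_{\operatorname{cl}(i)}\neq0$. For admissible $T$, $i\in T$ implies $k\in T$. Integrating over $x_k$ then removes the second term in (6). The two laws thus have the same observed law but differ on the pattern $\operatorname{cl}(i)$. This proves Theorem 2(a).

### B.2 Counterexamples for open colluding paths

Shorten the path, if necessary, so that $X_k\notin\{V_2,\dots,V_m\}$ and $R_i\notin\{V_1,\dots,V_{m-1}\}$. Fix $0<\varepsilon<1/3$.

Let $\eta_1,\dots,\eta_{m-1}$ be independent uniform signs, where $\eta_l$ is a coordinate of a hidden common parent of $V_l$ and $V_{l+1}$. Set $\eta_0=\eta_m=1$. Let $a_1=\chi(X_k)$ if $V_1\ne X_k$, and let all other $a_l$ equal 1, including $a_1$ when $V_1=X_k$.

Forced indicators remain 0, and vertices not mentioned keep their reference distributions. All other conditional densities below are positive, so the Model Assumptions hold.

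**Case 1: $V_m\ne R_i$.** Let $b_m=\mathbf 1(R_i=0)$ and $b_l=1$ for $l<m$. The value $b_m$ is a function of the parents of $V_m$, whether the relevant parent is $R_i$ or $X_i^*$. When $V_l$ is unforced, give it the density
$$h(v)\{1+\varepsilon\,\chi(v)\,\eta_{l-1}\eta_l\,a_lb_l\}. \tag{7}$$

Expand the product of the braces and average over the signs. The term indexed by $J\subseteq\{1,\dots,m\}$ survives only if, for each $l<m$, the set $J$ contains both or neither of $l$ and $l+1$. Only the empty term and the full term remain, and the full term is present only if no $V_l$ is forced. Hence (6) holds with
$$g_T=\varepsilon^m\,\mathbf 1(i\in T)\,\mathbf 1(\text{no }V_l\text{ is forced})\prod_{V_l\ne X_k}\chi(V_l).$$
Because the path is open, no $V_l$ is forced in the pattern $\operatorname{cl}(i)$. Thus $g_{\operatorname{cl}(i)}\ne0$.

**Case 2: $V_m=R_i$ and $m\ge2$.** Use (7) for $l<m$, with $b_l=1$, but replace $\eta_{m-1}$ by $\psi=1-2\eta_{m-1}$. When $R_i$ is unforced, let it equal 1 with probability $(2+\eta_{m-1})/4$. Relative to $P^0$, this contributes the factor $1+\chi(R_i)\eta_{m-1}/2$, which has mean 1.

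As in Case 1, only the empty and full terms from $V_1,\dots,V_{m-1}$ survive. Moreover,
$$\mathbb E\left[\psi\{1+\chi(R_i)\eta_{m-1}/2\}\right]=1-\chi(R_i),\qquad \mathbb E\psi=1.$$
Define $w_T=0$ if $i\notin T$, $w_T=2$ if $i\in T$ and $R_i$ is unforced, and $w_T=1$ if $R_i$ is forced. Then (6) holds with
$$g_T=\varepsilon^{m-1}w_T\,\mathbf 1(\text{no }V_l\text{ with }l<m\text{ is forced})\prod_{l<m,\;V_l\ne X_k}\chi(V_l).$$
This is again nonzero at $\operatorname{cl}(i)$.

**Case 3: $m=1$ and $V_1=R_i$.** Here $X_k\to R_i$. Give $X_k$ the density $h(1+\varepsilon\chi)$. When $R_i$ is unforced, let it equal 1 with probability $1/[2\{1+\varepsilon\chi(X_k)\}]$.

The ratio to $P^0$ is 1 if $R_i=1$. It is $1+2\varepsilon\chi(X_k)$ if $R_i=0$ is unforced, and $1+\varepsilon\chi(X_k)$ if $R_i$ is forced. Thus (6) holds with $g_T=\varepsilon w_T$. ∎

### B.3 A counterexample without nested gates

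Consider the graph with
$$R_1\ge R_2,\qquad R_2\to R_3,\qquad X_1\to R_3,\qquad R_2\leftrightarrow R_3.$$
Its only colluding path is $R_3\leftrightarrow R_2$, for $(1,1)$. This path is not open, because $R_1$ gates $R_2$. The gates are not nested, because $R_2$ must precede $R_3$ and $R_1$ does not gate $R_3$.

Let the hidden parent be a uniform sign $\eta$, and modify $P^0$ by setting
$$\mathbb P(R_2=1\mid R_1=1,\eta)=\frac{2+\eta}{4},$$
$$\mathbb P(R_3=1\mid X_1,R_2,\eta)=\frac{1+\varepsilon\,\chi(X_1)(1+2\eta)\mathbf 1(R_2=0)}{2}.$$
Since $\mathbb E\{(1+2\eta)(2-\eta)\}=0$, the full law is unchanged on $R_1=1$. On $R_1=0$, it is multiplied by $1+\varepsilon\chi(X_1)\chi(R_3)$. There $X_1$ is missing, so the observed law is unchanged. The full law is therefore not identifiable, and Theorem 2(b) fails without its nesting assumption.
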